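\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Observation}[Theorem]{Observation}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ec}{\prec_\exists}

\begin{document}

\title{On the possible quantifier complexities of canonical henselian valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the residue fields of characteristic zero for which every parameter-free definable henselian valuation has an existential-universal or a universal-existential definition. This is the sharp form of a theorem of Fehm and Jahnke. We show that their theorem fails in positive residue characteristic, even for algebraically closed residue fields, and that the quantifier complexity of definable canonical henselian valuations is unbounded.
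\end{abstract}

\maketitle

\section{Introduction}

Many henselian valuations are \emph{$\emptyset$-definable}, that is, their valuation ring is defined by a parameter-free formula in the language of rings, and in the familiar cases very few quantifiers are needed. Prestel \cite{P} asked whether an $\exists\forall$-formula or an $\forall\exists$-formula always suffices. Halupczok and Jahnke \cite{HJ} gave a counterexample. More recently, Khani, Shirani, Yadegari and Zarei \cite{KSYZ} modified it to obtain an $\emptyset$-definable henselian valuation which has neither an $\exists\forall\exists$- nor an $\forall\exists\forall$-definition.

For the \emph{canonical} henselian valuation $v_K$ of a field $K$, the known results point the other way. Call a field \emph{henselian} if it carries a non-trivial henselian valuation, and \emph{$t$-henselian} if it is elementarily equivalent to such a field. Suppose that $v_K$ is $\emptyset$-definable and that its residue field $F$ has characteristic zero. Fehm and Jahnke \cite[Theorem 1.1]{FJ} prove that $v_K$ is $\emptyset$-$\exists\forall$-definable if $F$ is not $t$-henselian, and $\emptyset$-$\forall\exists$-definable if $F$ is $t$-henselian and its absolute Galois group $G_F$ is small. They leave open whether one of the two conclusions holds without the assumption on $G_F$, see also \cite[\S3]{FJsurvey}.

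We answer this question and find the exact condition that should replace smallness. Say that $F$ \emph{absorbs} the prime $p$ if the power series field $F((\Z_{(p)}))$ satisfies every $\forall\exists$-sentence true in $F$.

\begin{Theorem}\label{main}
Let $F$ be a field of characteristic zero.
\begin{enumerate}
\item If $F$ is not $t$-henselian, then every henselian valuation with residue field $F$ is $\emptyset$-$\exists\forall$-definable.
\item If $F$ is $t$-henselian and absorbs no prime, then every $\emptyset$-definable henselian valuation with residue field $F$ is $\emptyset$-$\forall\exists$-definable.
\item If $F$ is $t$-henselian and absorbs $p$, then the power series valuation on
$$K=F((\Z_{(p)}\oplus\Z\oplus\Z\oplus\cdots))$$
is $\emptyset$-definable, but neither $\emptyset$-$\exists\forall$- nor $\emptyset$-$\forall\exists$-definable. If $F$ is the residue field of some canonical henselian valuation, then this valuation is $v_K$.
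\end{enumerate}
\end{Theorem}

Part (1) is \cite[Proposition 5.5]{FJ} and is included to complete the picture. A field with $F^\times/F^{\times p}$ finite does not absorb $p$. Hence (2) contains the case of small $G_F$ (Observation \ref{obs:small}), and it is strictly more general even for canonical valuations (Example \ref{ex:nonsmall}). The proof needs no Galois theory. It rests on a characterization of the $\emptyset$-$\forall\exists$-definable henselian valuations of residue characteristic zero (Proposition \ref{criterion}), in the spirit of the characterizations of $\exists$- and $\forall$-definability by Anscombe and Fehm \cite{AF}.

The assumption on the characteristic cannot be removed, not even when $G_F$ is trivial:

\begin{Theorem}\label{charp}
For every prime $p$ there is a field $K$ such that the residue field of $v_K$ is algebraically closed of characteristic $p$, and $v_K$ is $\emptyset$-definable but neither $\emptyset$-$\exists\forall$- nor $\emptyset$-$\forall\exists$-definable. One can choose $K$ of characteristic $p$ or of characteristic zero.
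\end{Theorem}

One might still hope that some larger number of quantifier alternations is enough for all canonical henselian valuations. This is not so. As usual, a $\Sigma_n$-formula (resp.\ $\Pi_n$-formula) is a prenex formula with $n$ alternating blocks of quantifiers, the first of which is existential (resp.\ universal).

\begin{Theorem}\label{hierarchy}
For every $n\geq2$ there are fields $K$ and $K'$, whose canonical henselian valuations have residue characteristic zero, such that
\begin{enumerate}
\item $v_K$ is $\emptyset$-$\Sigma_n$-definable, but not $\Pi_n$-definable even with parameters;
\item $v_{K'}$ is $\emptyset$-$\Pi_n$-definable, but not $\Sigma_n$-definable even with parameters.
\end{enumerate}
\end{Theorem}

This extends the results of \cite{HJ} and \cite{KSYZ} to all levels, to canonical valuations, and to definitions with parameters. It also shows that case (3) of Theorem \ref{main} occurs for residue fields of canonical henselian valuations.

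Theorem \ref{main} is proven in Section \ref{sec:zero}. For Theorem \ref{charp}, in Section \ref{sec:p}, we use derivations and plane cubics to make a given valuation on the residue field of an imperfect field definable. Section \ref{sec:t} constructs the $t$-henselian residue fields needed for Theorem \ref{hierarchy}, whose proof occupies the last section.

\section{Notation and preliminary facts}\label{sec:not}

The valuation ring, residue field and value group of $(K,v)$ are written $\cO_v$, $Kv$ and $vK$, and $K^h$ is the henselization. A sum $\bigoplus_{i\in I}\Gamma_i$ of ordered abelian groups over a linear order $I$ is ordered inverse lexicographically: the sign of a non-zero element is the sign of its coordinate at the largest index of its support, which we call its \emph{leading index}. Thus $\Delta$ is convex in $\Delta\oplus\Gamma$, and $F((\Delta\oplus\Gamma))=F((\Delta))((\Gamma))$. The subfield of $F((\Gamma))$ generated by $F$ and the monomials is $F(t^\Gamma)$. We put
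$$\Omega=\Z\oplus\Z\oplus\cdots,$$
with summands indexed by the positive integers.

By a theorem of F.\,K.~Schmidt, only separably closed fields carry two independent non-trivial henselian valuations. So two henselian valuations on $K$ are comparable unless both residue fields are separably closed. The \emph{canonical henselian valuation} $v_K$ is the coarsest henselian valuation with separably closed residue field if there is one, and the finest henselian valuation otherwise \cite[\S4.4]{EP}. In particular, a henselian valuation $v$ whose residue field is not separably closed equals $v_K$ if and only if $Kv$ is not henselian.

We write $M\ec N$ if $M$ is existentially closed in $N$. For fields this always refers to the language of rings. In this situation $\exists\forall$-formulae are preserved from $M$ to $N$, and $\forall\exists$-formulae from $N$ to $M$. Prestel's theorem provides a converse.

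\begin{Theorem}[{\cite[Characterization Theorem]{P}}]\label{prestel}
A valuation $v$ on $K$ is $\emptyset$-$\exists\forall$-definable (resp.\ $\emptyset$-$\forall\exists$-definable) if and only if $\cO_{v_1}\subseteq\cO_{v_2}$ (resp.\ $\cO_{v_2}\cap L_1\subseteq\cO_{v_1}$) for all $(L_1,v_1),(L_2,v_2)\equiv(K,v)$ with $L_1\ec L_2$.
\end{Theorem}

The following Ax--Kochen/Ershov principles will often be used without reference.

\begin{Theorem}[{\cite[4.6.4]{PD}, \cite[p.~183]{KP}}]\label{ake}
Let $(K,v)$ and $(L,w)$ be henselian of residue characteristic zero.
\begin{enumerate}
\item If $Kv\equiv Lw$ and $vK\equiv wL$, then $(K,v)\equiv(L,w)$.
\item If $(K,v)\subseteq(L,w)$, $Kv\ec Lw$ and $vK\ec wL$, then $K\ec L$.
\end{enumerate}
\end{Theorem}

Henselian fields are large \cite{Pop}, and a perfect large field is existentially closed in every extension with a rational place \cite{Kuh04}. This gives:

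\begin{Proposition}\label{large}
Let $E$ be a henselian field of characteristic zero, and $(L,w)$ a valued field such that $E\subseteq\cO_w$ maps isomorphically onto $Lw$. Then $E\ec L$.
\end{Proposition}

\begin{Definition}
For two fields, or two ordered abelian groups, write $M\sqsubseteq N$ if $M$ satisfies all $\forall\exists$-sentences true in $N$. Equivalently, $M\ec N'$ for some $N'\equiv N$.
\end{Definition}

So $F$ absorbs $p$ if and only if $F((\Z_{(p)}))\sqsubseteq F$. The relation $\sqsubseteq$ is transitive, and if ${\rm char}(F)=0$, then $\Delta\sqsubseteq\Gamma$ implies $F((\Delta))\sqsubseteq F((\Gamma))$. Finite lexicographic sums commute with ultrapowers, hence preserve $\equiv$, $\ec$ and $\sqsubseteq$. If $\Delta$ is a convex subgroup of $\Gamma$, then $\Gamma\equiv\Delta\oplus\Gamma/\Delta$, see \cite[p.~282]{Gir}. The first part of the next lemma is essentially due to Robinson and Zakon \cite{RZ}.

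\begin{Lemma}\label{groups}
Let $\Gamma$ be a non-trivial ordered abelian group.
\begin{enumerate}
\item If a pure subgroup $A$ of $\Gamma$ is order isomorphic to a dense subgroup of $\R$, then $A\ec\Gamma$.
\item If $\Gamma\neq p\Gamma$, then $\Z_{(p)}\sqsubseteq\Gamma$.
\item $\Gamma\sqsubseteq\Omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may assume that $\Gamma/A$ is finitely generated, so that $\Gamma\cong A\times\Z^r$ as an abstract group. It suffices to find a retraction $\Gamma\to A$ which keeps finitely many given positive elements positive. This amounts to solving a finite system of strict linear inequalities over $A$ in $r$ unknowns. The system is solvable in $\Gamma$, hence in $\R$ by quantifier elimination for divisible ordered abelian groups. Its set of real solutions is open, so it meets $A^r$.

(2) Take $0<\gamma\notin p\Gamma$. For $n\geq 1$ prime to $p$, the element $n\gamma$ is divisible by $n$ but not by $p$. By compactness, some $\Gamma^*\succ\Gamma$ has a positive element divisible by all such $n$ but not by $p$. Its pure hull is isomorphic to $\Z_{(p)}$, and (1) applies.

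(3) Since $\forall\exists$-sentences are preserved in directed unions, we may assume that $\Gamma$ is finitely generated, hence a finite lexicographic sum of finitely generated subgroups of $\R$. Order $\Z^r$ lexicographically, and recall that $\Z\prec\Z\oplus Q$ for divisible $Q$. Each summand $A$ of $\Gamma$, of rank $r$ say, satisfies $A\sqsubseteq\Z^r$. This is clear if $r=1$. Otherwise $A$ is dense, and for a group isomorphism $\iota\colon A\to\Z^r$ the map $a\mapsto(\iota(a),a)$ is an order preserving pure embedding into $\Z^r\oplus\R\equiv\Z^r$, so (1) applies. Thus $\Gamma\sqsubseteq\Z^n$ for some $n\geq1$. Finally, taking for $Q$ the divisible hull of $\Omega$ shows that $\Z^n\ec\Z^n\oplus\Omega\cong\Omega$.
\end{proof}

\section{The case ${\rm char}(Kv_K)=0$}\label{sec:zero}

We begin with a criterion which applies to all henselian valuations of residue characteristic zero.

\begin{Proposition}\label{criterion}
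Let $(K,v)$ be henselian with residue field $F$ of characteristic zero. The following are equivalent:
\begin{enumerate}
\item $v$ is not $\emptyset$-$\forall\exists$-definable.
\item Some $\Gamma\equiv vK$ has a non-trivial convex subgroup $\Delta$ with $F((\Delta))\sqsubseteq F$.
\end{enumerate}
\end{Proposition}

\begin{proof}
$(1)\Rightarrow(2)$: By Theorem \ref{prestel} there are $(L_1,v_1),(L_2,v_2)\equiv(K,v)$ with $L_1\ec L_2$ such that $w=v_2|_{L_1}$ satisfies $\cO_w\not\subseteq\cO_{v_1}$. As $L_1$ is relatively algebraically closed in $L_2$, the valuation $w$ is henselian. The finest common coarsening $w'$ of $w$ and $v_1$ is a proper coarsening of $v_1$. Let $\Delta\neq0$ be the corresponding convex subgroup of $v_1L_1$. Then $L_1w'$ is a henselian field with $L_1w'\equiv F((\Delta))$, and we have to show that $L_1w'\sqsubseteq F$.

If $w'\neq w$, then $w$ and $v_1$ induce independent non-trivial henselian valuations on $L_1w'$. So $L_1w'$ and $F$ are both algebraically closed, and we are done. If $w'=w$, choose a maximal subfield $E_1$ of $\cO_w$ and a maximal subfield $E_2\supseteq E_1$ of $\cO_{v_2}$. By Hensel's Lemma they map isomorphically onto $L_1w$ and $L_2v_2$. Proposition \ref{large} gives $E_1\ec L_1\ec L_2$, hence $E_1\ec E_2\equiv F$.

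$(2)\Rightarrow(1)$: Let $E=F((\Delta))$ and choose $F'\equiv F$ with $E\ec F'$. Embed $F'$ over $E$ into some $E^*\succ E$ which is again henselian, for example a suitable ultrapower. Since $E^*\ec E^*((\Delta))$ by Proposition \ref{large}, we get $E\ec F'((\Delta))$, where $E$ lies in the field of \emph{constants} $F'$. Therefore
$$L_1:=E((\Gamma/\Delta))\;\ec\;F'((\Delta))((\Gamma/\Delta))=:L_2.$$
Let $v_1$ and $v_2$ be the power series valuations on $L_1$ and $L_2$ with value group $\Delta\oplus\Gamma/\Delta$ and residue fields $F$ and $F'$. Then $(L_i,v_i)\equiv(K,v)$. As $v_2$ is trivial on $E$ and $v_1$ is not, we have $\cO_{v_2}\cap L_1\not\subseteq\cO_{v_1}$.
\end{proof}

The next lemma is all we need about $t$-henselian fields. It is related to the deeper theorem of \cite{BDJT} that every non-trivial ordered abelian group $H$ satisfies $H\prec H\oplus G$ for some $G\neq0$.

\begin{Lemma}\label{thens}
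Let $F$ be $t$-henselian of characteristic zero. There are a henselian field $k$ of characteristic zero and an ordered abelian group $G\neq0$ with $F\equiv k((G))$ and $F((G))\sqsubseteq F$.
\end{Lemma}

\begin{proof}
Take an $\aleph_1$-saturated non-trivially henselian valued field whose underlying field is elementarily equivalent to $F$. Inverting the non-zero integers in its valuation ring yields a coarsening of residue characteristic zero, which is non-trivial by saturation. So $F\equiv k_0((H))$ with ${\rm char}(k_0)=0$ and $H\neq0$. Choose $H^*\succ H$ in which the convex hull $H'$ of $H$ is a proper subgroup, and put $k=k_0((H'))$ and $G=H^*/H'$. From $H\equiv H'\oplus G$ we get $F\equiv k((G))$. From $H\ec H'$ we get $H\oplus G\sqsubseteq H$, hence $F((G))\sqsubseteq F$.
\end{proof}

\begin{Proposition}\label{positive}
Let $(K,v)$ be henselian. Assume that $F=Kv$ is $t$-henselian of characteristic zero and absorbs no prime. The following are equivalent:
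\begin{enumerate}
\item $v$ is $\emptyset$-definable.
\item $vK\not\equiv\Q\oplus vK$.
\item $v$ is $\emptyset$-$\forall\exists$-definable.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{groups}(2), every $\Delta$ with $F((\Delta))\sqsubseteq F$ is divisible. This applies to the group $G$ of Lemma \ref{thens}, so $F\equiv k((G))\equiv k((G\oplus\Q))\equiv F((\Q))$.

$(1)\Rightarrow(2)$: The field $F((\Q))((vK))$ carries two distinct power series valuations, with value groups $vK$ and $\Q\oplus vK$. If (2) fails, each of them makes it elementarily equivalent to $(K,v)$, and a formula defining $v$ would define both.

$(2)\Rightarrow(3)$: If (3) fails, take $\Gamma$ and $\Delta$ as in Proposition \ref{criterion}. Then $\Delta\neq0$ is divisible, so $\Gamma\equiv\Delta\oplus\Gamma/\Delta\equiv\Q\oplus\Delta\oplus\Gamma/\Delta\equiv\Q\oplus\Gamma$.

$(3)\Rightarrow(1)$ is trivial.
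\end{proof}

\begin{Observation}\label{obs:small}
Let ${\rm char}(F)=0$. If $F^\times/F^{\times p}$ is finite, then $F$ does not absorb $p$. In particular, $F$ absorbs no prime if $G_F$ is small.
\end{Observation}

\begin{proof}
Let $N=|F^\times/F^{\times p}|$. Having at most $N$ classes modulo $p$-th powers is an $\forall\exists$-property, and $F((\Z_{(p)}))$ has $pN$ classes. If $G_F$ is small, then so is $G_{F(\zeta_p)}$. Hence $F(\zeta_p)^\times/F(\zeta_p)^{\times p}$ is finite by Kummer theory, and $F^\times/F^{\times p}$ embeds into this group.
\end{proof}

We now show that the assumption of Proposition \ref{positive} cannot be weakened.

\begin{Proposition}\label{negative}
Let $F$ be a $t$-henselian field of characteristic zero which absorbs $p$, and let $\Gamma=\Z_{(p)}\oplus\Omega$. The power series valuation $v$ on $K=F((\Gamma))$ is $\emptyset$-definable, but neither $\emptyset$-$\forall\exists$- nor $\emptyset$-$\exists\forall$-definable.
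\end{Proposition}

\begin{proof}
By Proposition \ref{criterion} with $\Delta=\Z_{(p)}$, the valuation $v$ is not $\emptyset$-$\forall\exists$-definable.

Next, take $k$ and $G$ as in Lemma \ref{thens}. By Lemma \ref{groups}(3), $G\oplus\Gamma\ec\Omega'$ for some $\Omega'\equiv\Omega$, and by Proposition \ref{large}, $k\ec E:=k((G\oplus\Z_{(p)}))$. Hence
$$L_1:=k((G\oplus\Gamma))\;\ec\;E((\Omega'))=:L_2.$$
Let $v_1$ and $v_2$ be the power series valuations on $L_1$ and $L_2$ with residue field $k((G))$ and value groups $\Gamma$ and $\Z_{(p)}\oplus\Omega'$. Then $(L_i,v_i)\equiv(K,v)$. For $0<g\in G$, the monomial $t^{-g}\in L_1$ lies in $\cO_{v_1}$ but not in $\cO_{v_2}$. So $v$ is not $\emptyset$-$\exists\forall$-definable.

\emph{Claim:} If $\Gamma'\equiv\Gamma$ and $\Delta\neq0$ is convex in $\Gamma'$, then $\Gamma'/\Delta\not\equiv\Gamma$.

\emph{Proof of claim:} Fix a prime $q\neq p$. We first check that $\Gamma$ satisfies
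\begin{equation}\label{sentence}
\forall x\,\exists y\,\Big(|y|\leq2|x|\;\wedge\;\forall a>0\,\big(\exists z\;|y-qz|\leq a\;\rightarrow\;\exists z\;|x-pz|\leq2pa\big)\Big).
\end{equation}
Write $x=x_0+\sum_{i\geq1}x_ie_i$, where $x_0\in\Z_{(p)}$ and the $e_i$ are the standard generators of $\Omega$. If $p\mid x_i$ for all $i\geq1$, then $p\Gamma$ comes arbitrarily close to $x$, and we take $y=0$. Otherwise take $y=e_i$, with $i$ maximal such that $p\nmid x_i$. The $i$-th coordinate of $y-qz$ is never zero, so $|y-qz|\leq a$ forces $e_i<2a$. On the other hand, $x$ is congruent modulo $p\Gamma$ to an element between $0$ and $pe_i$. This proves (\ref{sentence}).

Suppose that $\Gamma'/\Delta\equiv\Gamma$. Then there is $x\in\Gamma'$ whose class $\bar x$ is not divisible by $p$, while all elements of absolute value at most $2|\bar x|$ are divisible by $q$, because $1\in\Z_{(p)}$ has this property in $\Gamma$. Choose $y\in\Gamma'$ according to (\ref{sentence}). Its class is divisible by $q$, so $|y-qz|\leq a$ for some $z$ and some $0<a\in\Delta$. Then (\ref{sentence}) makes $\bar x$ divisible by $p$. This contradiction proves the claim.

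Now let $v_1,v_2$ be valuations on one field $L$ with $(L,v_1)\equiv(L,v_2)\equiv(K,v)$. By Observation \ref{obs:small}, $F$ is not algebraically closed. So $v_1$ and $v_2$ are comparable, and by the claim they coincide. Beth's definability theorem shows that $v$ is $\emptyset$-definable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (1), $F$ is not henselian and in particular not algebraically closed. So the valuation is canonical and \cite[Proposition 5.5]{FJ} applies. Cases (2) and (3) are Propositions \ref{positive} and \ref{negative}. For the last assertion, recall that in case (3) the field $F$ is not algebraically closed. If it is the residue field of a canonical henselian valuation, it is therefore not henselian, and every henselian valuation with residue field $F$ is canonical.
\end{proof}

\section{The case ${\rm char}(Kv_K)=p$}\label{sec:p}

If $Kv_K$ is algebraically closed of characteristic zero, then $v_K$ has no $\emptyset$-definable proper refinement \cite[Proposition 4.2]{FJ}. Behind Theorem \ref{charp} lies the failure of this statement in characteristic $p$, where a henselian field can induce additional structure on its residue field.

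Fix a prime $p$, and write $K^p$ for the field of $p$-th powers of a field $K$ of characteristic $p$. We use the following facts.
\begin{itemize}
\item The completion $\hat K$ of a henselian valued field $K$ is a henselian immediate extension. If $K\subseteq L\subseteq\hat K$ and $L|K$ is separable, then $K\ec L$, see \cite{Kuh16}. Indeed, by the implicit function theorem, a smooth $K$-variety with a $\hat K$-point has a $K$-point.
\item A valued field with $p$-divisible value group, algebraically closed residue field of characteristic $p$ and no proper immediate algebraic extension is tame \cite[\S3]{Kuh16}. In particular it is henselian, and its finite extensions have degree prime to $p$.
\item Theorem \ref{ake}(2) holds for tame fields of any characteristic \cite[Theorem 1.4]{Kuh16}.
\end{itemize}

\begin{Definition}
A \emph{frame} is a countable field $K$ of characteristic $p$, together with a henselian valuation $u$, an element $t$, a derivation $D\colon K\to K$, a subfield $k$ and a valuation $\bar v$ on $k$, such that:
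\begin{enumerate}
\item[(F1)] $uK\equiv\Z$ has least positive element $u(t)$, and $k\subseteq\cO_u$ maps isomorphically onto $Ku$;
\item[(F2)] $K^p(t)$ is dense in $(K,u)$, $Dt=1$, and $u(tDx)\geq u(x)$ for all $x\in K$;
\item[(F3)] $\bar v$ is non-trivial and henselian with algebraically closed residue field, and all finite extensions of $k$ have degree prime to $p$.
\end{enumerate}
The composition $v=\bar v\circ u$ is the \emph{fine valuation} of the frame. For two frames, $K\leq K'$ means that $K$ is a substructure of $K'$ with respect to all these data and that $K\ec K'$ as fields.
\end{Definition}

By (F3) and Ostrowski's lemma, $k$ is perfect and $(k,\bar v)$ is tame. All axioms are preserved in unions of chains, so the union of a countable $\leq$-chain of frames is a frame and an upper bound for the chain. Let $\ell_1<\ell_2<\dots$ be the primes different from $p$ and, as in \cite[Example 4.5]{FJ}, consider
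$$\Lambda=\cdots\oplus\Z_{(\ell_3)}\oplus\Z_{(\ell_2)}\oplus\Z_{(\ell_1)}.$$
This group is $p$-divisible and has a non-trivial $n$-divisible convex subgroup for every $n$, but no non-trivial divisible one. Frames exist: let $k$ be a maximal immediate algebraic extension of $\mathbb{F}_p^{\rm alg}(X^\Lambda)$, and take $K=k(t)^h$ with the $t$-adic valuation and $D=d/dt$.

\begin{Lemma}\label{step1}
For every frame $K$ there is a frame $K_1\geq K$ in which the value group of $\bar v$ has $\Lambda$ as a convex subgroup.
\end{Lemma}

\begin{proof}
Let $\Gamma=\bar vk$. We have $\Gamma\ec\Lambda\oplus\Gamma$. Indeed, given finitely many $(\lambda_j,\gamma_j)$, choose a homomorphism $h$ from the group generated by the $\lambda_j$ to $\Z$ which preserves their signs. As $\Gamma\neq0$ is $p$-divisible, there is $0<\varepsilon\in\Gamma$ so small that the retraction $(\lambda,\gamma)\mapsto h(\lambda)\varepsilon+\gamma$ preserves the signs of all $(\lambda_j,\gamma_j)$.

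Extend $\bar v$ to $k(X^\Lambda)$ by giving $cX^\lambda$ the value $(\lambda,\bar v(c))\in\Lambda\oplus\Gamma$, and let $k_1$ be a maximal immediate algebraic extension. Then $k_1$ has the same residue field as $k$ and satisfies (F3), and $k\ec k_1$. So in a sufficiently saturated elementary extension $K^*$ of the frame $K$, the field $k_1$ embeds over $k$ into $k^*$. Let $K_1$ be the henselization of $Kk_1$ in $(K^*,u)$, and equip $k_1$ with the valuation just constructed.

If $e_i\in k_1$ are linearly independent over $k$ and $c_i\in K$, then $u(\sum c_ie_i)=\min u(c_i)$. Hence $uK_1=uK$ and the residue field of $K_1$ is $k_1$, which is (F1). As $k_1$ is perfect, $D$ vanishes on it. So $D$ maps $Kk_1$ into itself, and then also the separable algebraic extension $K_1$. Moreover $K_1=K_1^pK$, and the closure of $K_1^p(t)$ in $K_1$ is a field containing $K_1^p$ and $K$. This gives (F2). Finally $K\ec K_1$ because $K_1\subseteq K^*$.
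\end{proof}

The following is the main step of the construction.

\begin{Proposition}\label{coding}
For every frame $K$ there are $u$-henselian fields $K\ec L\ec K'$ inside $\hat K$ such that $K'$ is a frame with $K\leq K'$ and the same $(k,\bar v)$, and such that the valuation $v=\bar v\circ u$ on $L$ is $\emptyset$-definable.
\end{Proposition}

\begin{proof}
By (F2), $D$ extends continuously to a derivation of $\hat K$ satisfying the same inequality. Let $f(X,Y)=Y^2+XY-X^3$, and let $C_a$ be the projective plane cubic with affine equation $f(X,Y)=a$. If $a(1+432a)\neq0$, then $C_a$ is an elliptic curve with $j$-invariant $-1/(a(1+432a))$. Put
$$S=\{a\in K^p\mid v(a)\geq0,\ a(1+432a)\neq0\}.$$
The henselian field $\hat K^p\cong\hat K$ is uncountable by Baire's theorem. For $a\in S$, Hensel's Lemma at the point at infinity shows that $C_a(\hat K^p)$ is uncountable. As $K$ is countable, we can successively choose affine points $(\xi_a,\eta_a)\in C_a(\hat K^p)$ and elements $r_a,s_a\in\hat K^p$ such that the family $(\xi_a,r_a,s_a)_{a\in S}$ is algebraically independent over $K$. Set $x_a=\xi_at+r_a$ and $y_a=\eta_at+s_a$. Then
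$$Dx_a=\xi_a,\qquad Dy_a=\eta_a,\qquad D\xi_a=D\eta_a=0,$$
and $(\xi_a,x_a,y_a)_{a\in S}$ is also algebraically independent over $K$. Inside $(\hat K,u)$, define
$$L=K(x_a,y_a:a\in S)^h,\qquad K'=L(\xi_a,\eta_a:a\in S)^h.$$
Since $\eta_a$ is separable over $K(\xi_a)$, both $L|K$ and $K'|L$ are separable, so $K\ec L\ec K'$. The field $K'$ is closed under $D$ and contains $K$ as a dense subfield, so it is a frame with $K\leq K'$. It remains to define $v$ in $L$.

Since $uL\equiv\Z$, the valuation $u$ is $\emptyset$-definable in $L$ by a result going back to Ax, see \cite[Theorem 4]{Hong}. Call $\tau\in L$ a uniformizer if $u(\tau)$ is minimal positive. In this case $u(\sum_{i<p}\lambda_i^p\tau^i)=\min_i u(\lambda_i^p\tau^i)$ for all $\lambda_i\in\hat K$. For $\tau=t$ this shows that $\hat K^p(t)$ is complete, hence equal to $\hat K$ by (F2). Thus $1,\tau,\dots,\tau^{p-1}$ is a basis of $\hat K$ over $\hat K^p$ for every uniformizer $\tau$. It follows that $D\tau\neq0$, and that $D_\tau=(D\tau)^{-1}D$ satisfies
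$$D_\tau\Big(\sum_{i<p}\lambda_i^p\tau^i\Big)=\sum_{i<p}i\lambda_i^p\tau^{i-1}\qquad\text{and}\qquad u(\tau D_\tau x)\geq u(x).$$
Let $W$ be the set of $b\in L$ with $b(1+432b)\neq0$ for which there are $x,y\in L$ and a uniformizer $\tau\in L$ such that
\begin{equation}\label{witness}
f(D_\tau x,D_\tau y)=b\qquad\text{and}\qquad(D_\tau x,D_\tau y)\notin L\times L.
\end{equation}

\emph{Claim 1:} $W$ is $\emptyset$-definable in $L$.

Since $L$ is dense in $\hat K$, for $x,c\in L$ and $e\in L^\times$ we have $u(D_\tau x-c)>u(e)$ if and only if there are $\lambda_0,\dots,\lambda_{p-1}\in L$ with
$$u\Big(x-\sum\lambda_i^p\tau^i\Big)>u(\tau e)\qquad\text{and}\qquad u\Big(c-\sum i\lambda_i^p\tau^{i-1}\Big)>u(e).$$
So this is an $\emptyset$-definable relation $R(\tau,x,c,e)$. Now $D_\tau x\in L$ if and only if some $c\in L$ satisfies $R(\tau,x,c,e)$ for all $e\neq0$. By continuity, $f(D_\tau x,D_\tau y)=b$ if and only if for all $e\neq0$ there are $c,d\in L$ with $R(\tau,x,c,e)$, $R(\tau,y,d,e)$ and $u(f(c,d)-b)>u(e)$. This proves Claim 1.

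\emph{Claim 2:} $S\subseteq W\subseteq\cO_v$.

For $a\in S$, the elements $x_a,y_a,t$ witness $a\in W$. Conversely, let $b,x,y,\tau$ be as in (\ref{witness}). Then $P=(Dx:Dy:D\tau)$ is a point of $C_b$ which is not $L$-rational. As $L$ is separable algebraic over $K(x_a,y_a:a\in S)$ and $DK\subseteq K$, we can write $Dx,Dy,D\tau$ as $L$-linear combinations of $1$ and the $\xi_a,\eta_a$. Since $P$ is not $L$-rational, there is $a\in S$ such that $\xi_a$ or $\eta_a$ occurs with a non-zero coefficient. With $E=L(\xi_{a'},\eta_{a'}:a'\neq a)$ we obtain
$$(Dx,Dy,D\tau)^{\rm T}=M\cdot(\xi_a,\eta_a,1)^{\rm T},$$
where $M$ is a $3\times3$ matrix over $E$ whose first two columns have entries in $L$ and are not both zero. The element $\xi_a$ is transcendental over $E$. So $(\xi_a:\eta_a:1)$ is a generic point of $C_a$ over $E^{\rm alg}$, and $\xi_a,\eta_a,1$ are linearly independent over $E^{\rm alg}$.

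If $M$ had rank $1$, then $P$ would be given by one of the first two columns and would be $L$-rational. If $M$ had rank $2$, then $P$ would lie in the intersection of $C_b$ with a line defined over $E$, so $P$ would be $E^{\rm alg}$-rational. Two independent linear forms over $E^{\rm alg}$ would then vanish at $P$, hence on all columns of $M$, which is impossible in rank $2$. Therefore $M$ is invertible. As it sends a generic point of $C_a$ into $C_b$, it induces an isomorphism $C_a\to C_b$. Comparing $j$-invariants gives
$$(b-a)\big(1+432(a+b)\big)=0.$$
So $b=a$, or $p>3$ and $b=-a-1/432$. In both cases $b\in\cO_v$, which proves Claim 2.

Finally, we have
$$\cO_v=\{z\in L\mid u(z^p-b)>0\text{ for some }b\in W\}.$$
The right hand side lies in $\cO_v$ because $\cO_v$ contains $W$ and the maximal ideal of $\cO_u$. Conversely, for $z\in\cO_v$ there are infinitely many $z_0\in K$ with $u(z-z_0)>0$, and all but at most two of them satisfy $z_0^p\in S$.
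\end{proof}

\begin{Lemma}\label{flip}
For every frame $K$ there are a frame $K^+\geq K$, with fine valuation $v^+$, and fields $K\ec L\prec L^*\ec K^+$ such that:
\begin{enumerate}
\item $v_L$ is $\emptyset$-definable, has algebraically closed residue field, and extends the fine valuation of $K$;
\item if $v^*$ is the valuation on $L^*$ with $(L,v_L)\prec(L^*,v^*)$, then some $z\in L^*$ satisfies $v^*(z)>0$ and $v^+(z)<0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{step1} we may assume that $\Lambda$ is convex in $\Gamma=\bar vk$. Take $L$ and $K'$ from Proposition \ref{coding}. The henselian valuation $v$ on $L$ has algebraically closed residue field. As $vL$ has no non-trivial divisible convex subgroup, no proper coarsening of $v$ has separably closed residue field. So $v=v_L$, and (1) holds.

Expand the frame $K'$ by a predicate for $L$. By compactness and the choice of $\Lambda$, there is a countable elementary extension $K^+$, with corresponding subfields $k^*\subseteq L^*$ and valuation $\bar v^*$ on $k^*$, and a non-zero $z\in k^*$ such that $\bar v^*(z)$ is positive and generates a divisible convex subgroup $\Delta$ of $\bar v^*k^*$. We have $L\prec L^*$, and $L^*\ec K^+$ since $L\ec K'$ is expressed by first-order sentences. The group $\Delta\cap\Gamma$ is a divisible convex subgroup of $\Gamma$, hence trivial.

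Let $w$ be the coarsening of $\bar v^*$ corresponding to $\Delta$. It restricts to $\bar v$ on $k$. Its residue field $k^*w$ carries a henselian valuation with divisible value group and algebraically closed residue field, so its finite extensions have $p$-power degree. These extensions lift to extensions of $k^*$ of the same degree, so $k^*w$ is algebraically closed by (F3). The induced valuation on $k^*w$ is trivial on $kw$ and positive on the residue $\bar z$ of $z$, so $\bar z$ is transcendental over $kw$. Choose a valuation $w_0$ on $k^*w$ which is trivial on $kw$ and has $w_0(\bar z)<0$. Then $w_0\circ w$ satisfies (F3) and extends $\bar v$. Replacing $\bar v^*$ by $w_0\circ w$ turns $K^+$ into a frame as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
Build a $\leq$-chain of frames $(K_\alpha)_{\alpha<\omega_1}$ by taking unions at limits and $K_{\alpha+1}=K_\alpha^+$. Let $L_\alpha$, $L_\alpha^*$ and $z_\alpha$ be the data provided by Lemma \ref{flip} for $K_\alpha$. For $\alpha<\beta$ we have
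$$L_\alpha^*\ec K_{\alpha+1}\ec K_\beta\ec L_\beta.$$
Suppose that one parameter-free formula $\phi$ defines both $v_{L_\alpha}$ and $v_{L_\beta}$. Then
\begin{equation}\label{flipped}
L_\alpha^*\models\phi(z_\alpha)\wedge\neg\phi(z_\alpha^{-1})\qquad\text{and}\qquad L_\beta\models\neg\phi(z_\alpha)\wedge\phi(z_\alpha^{-1}),
\end{equation}
so $\phi$ is neither an $\exists\forall$- nor an $\forall\exists$-formula. As there are only countably many formulae, all but countably many $L_\alpha$ have the required properties.

For characteristic zero, let $C(L)$ be the fraction field of the Cohen ring of $L$, with its $p$-adic valuation $v_p$. Then $v_p$ is $\emptyset$-definable, hence so is $v_{C(L_\alpha)}=v_{L_\alpha}\circ v_p$. By \cite{AJCohen}, $C(L_\alpha)\equiv C(L_\alpha^*)$ as valued fields, and the separable extension $L_\beta|L_\alpha^*$ lifts to an extension of valued fields $C(L_\beta)|C(L_\alpha^*)$. Theorem \ref{ake}(2) holds for unramified henselian valued fields by \cite[Main Theorem]{ADJ}, so $C(L_\alpha^*)\ec C(L_\beta)$. A formula defining both $v_{C(L_\alpha)}$ and $v_{C(L_\beta)}$ satisfies the analogue of (\ref{flipped}) for a lift of $z_\alpha$, and we conclude as before.
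\end{proof}

\begin{Remark}
The fields $L_\alpha$ are imperfect, and this is essential for Proposition \ref{coding}. We do not know whether there is a perfect field of characteristic $p$ as in Theorem \ref{charp}.
\end{Remark}

\section{$t$-henselian non-henselian fields with prescribed value group}\label{sec:t}

The construction of $t$-henselian non-henselian fields in \cite[p.~338]{PZ} has been refined in \cite[\S6]{FJ}, \cite{JK} and \cite{AJ}. The underlying idea is to use a sequence of valuations which satisfy Hensel's Lemma in higher and higher degrees. We carry it out inside a power series field, which also lets us control the $n$-th powers.

\begin{Proposition}\label{residue}
Let $k_0$ be a field of characteristic zero which contains all roots of unity and has divisible multiplicative group. Let $H\neq0$ be an ordered abelian group and $G=H\oplus H\oplus\cdots$. There is a field $F$ with $k_0(t^G)\subseteq F\subseteq k_0((G))$ such that, with $u_0$ the power series valuation,
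\begin{enumerate}
\item $x\in F^\times$ is an $n$-th power in $F$ if and only if $u_0(x)\in nG$;
\item $F\equiv k((G))$ for some field $k$ of characteristic zero;
\item $F$ is not henselian.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $m\geq1$, let $G_m$ be the sum of the first $m$ copies of $H$, and let $u_m$ be the coarsening of $u_0$ on $M=k_0((G))$ with residue field $k_0((G_m))$ and value group $G/G_m\cong G$. Let $\mathcal{C}_m$ be the class of finite groups all of whose non-abelian composition factors have order at most $m!$. Inside $k_0((G_m))^{\rm alg}$, let $N_m$ be the compositum of all Galois extensions of $k_0(t^{G_m})$ with group in $\mathcal{C}_m$. Since $\mathcal{C}_m$ is closed under subgroups, quotients and extensions, $N_m$ has no proper Galois extension with group in $\mathcal{C}_m$. In particular, it has no proper extension which is cyclic or of degree at most $m$.

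We have $k_0(t^G)u_m=k_0(t^{G_m})$. By Zorn's Lemma there is a field $k_0(t^G)\subseteq F\subseteq M$ which is maximal subject to
$$Fu_m\subseteq N_m\quad\text{for all }m\geq1.$$

(1) If $u_0(x)\in nG$, then $x=y^n$ for some $y\in M$. The extension $F(y)|F$ is cyclic, hence so are the residue extensions $F(y)u_m|Fu_m$. Thus $F(y)u_m\subseteq N_m$ for all $m$, and $y\in F$ by maximality. The converse is clear.

(2) Consider a monic polynomial of degree at most $j$ over $\cO_{u_j}\cap F$ whose reduction has a simple zero in $Fu_j$. This zero lifts to a zero $y$ in the henselization of $(F,u_j)$ in $M$. Then $F(y)u_j=Fu_j$, hence $F(y)u_m=Fu_m$ for $m\leq j$. For $m>j$ we have $[F(y)u_m:Fu_m]\leq j<m$. Again $y\in F$ by maximality. So $(F,u_j)$ satisfies Hensel's Lemma up to degree $j$. A non-principal ultraproduct $(F^*,u_\infty)$ of the $(F,u_j)$ is therefore henselian, of residue characteristic zero, and its value group is an ultrapower of $G$. Thus $F\equiv F^*\equiv k((G))$ with $k=F^*u_\infty$.

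(3) We first show that $u_{m-1}$ is not henselian on $F$, for any $m\geq1$. Let $s=t^h$, where $h>0$ lies in the $m$-th copy of $H$, and let $g=X^q-X-s$ with $q\geq m+5$. As $X^q-X$ is a Morse polynomial, $g$ has Galois group $S_q$ over $k_0(s)$, see \cite[\S4.4]{Serre}. The field $k_0(t^{G_m})$ is a directed union of purely transcendental extensions of cyclic extensions $k_0(s^{1/e})$ of $k_0(s)$. So the Galois group of $g$ over $k_0(t^{G_m})$ contains $A_q\notin\mathcal{C}_m$. Hence $g$ has no zero in $N_m$, and therefore none in $F$. But its reduction with respect to $u_{m-1}$ has the simple zero $0$. Note that this also shows that $F$ is not algebraically closed.

Now suppose that $w$ is a non-trivial henselian valuation on $F$, and let $w^*$ and $u_0^*$ be the ultrapowers of $w$ and $u_0$ on $F^*$. By Schmidt's theorem, $w^*$ induces the same topology as $u_\infty$, and hence as its refinement $u_0^*$. This is a first-order property, so $w$ and $u_0$ induce the same topology on $F$ and have a common non-trivial coarsening, which is henselian. As $\bigcup_mG_m=G$, some $u_m$ is coarser still, hence henselian, a contradiction.
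\end{proof}

\begin{Example}\label{ex:nonsmall}
Let $k_0$ be the maximal prosolvable extension of $\Q$ and $H=\Q$. Then $F$ is $t$-henselian, not henselian, and $F^\times$ is divisible, so $F$ absorbs no prime. By Theorem \ref{main}(2), every $\emptyset$-definable canonical henselian valuation with residue field $F$ is $\emptyset$-$\forall\exists$-definable. However, $k_0$ is relatively algebraically closed in $F$ and has infinitely many $A_5$-extensions, so $G_F$ is not small.
\end{Example}

\section{Canonical henselian valuations of high quantifier complexity}\label{sec:high}

As in \cite{HJ} and \cite{KSYZ}, our valuations come from definable cuts in the index set of a lexicographic sum. We show that the passage from the index set to the field raises the complexity by exactly one level.

A \emph{marked order} is a linear order $I$ with a subset $I^\bullet$ of marked points. We use the asymmetric back-and-forth relations (cf.\ \cite{AshKnight}) on non-empty finite tuples of equal length from $I$. Write $\bar a\rightarrow_0\bar b$ if $a_j\mapsto b_j$ is an isomorphism of marked suborders, and $\bar a\rightarrow_{m+1}\bar b$ if for every finite tuple $\bar c$ there is $\bar d$ with $\bar b\bar d\rightarrow_m\bar a\bar c$. Each of these relations implies $\rightarrow_0$, and none is affected by reversing the order. The substitution of $\Q+2+\Q$ in the next proof is a device from computable structure theory, see \cite{DK}.

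\begin{Lemma}\label{orders}
For every $n\geq1$ there is a marked order $I=A+B$, with $A,B\neq\emptyset$, such that:
\begin{enumerate}
\item every point of $A$ lies strictly below a marked point of $A$, and $A^\bullet$ is $\emptyset$-$\Sigma_n$-definable in the linear order $I^\bullet$;
\item for every finite tuple $\bar c$ there are $a\in A$ and $b\in B$ with $\bar cb\rightarrow_n\bar ca$;
\item $A\cong A+A+\cdots$ and $B\cong\cdots+B+B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $n=1$, cut $I=\Q$ at $\sqrt2$ and mark the dyadic rationals in the lower part $A$. Then (1) holds because $A^\bullet=I^\bullet$, and (3) by Cantor's back-and-forth argument. For (2), choose an open interval $U$ around $\sqrt2$ avoiding $\bar c$, and unmarked points $a\in A\cap U$ and $b\in B\cap U$. Every finite marked suborder of $U$ containing $b$ embeds into $A\cap U$ with $b\mapsto a$. Leaving the points outside $U$ fixed, we get $\bar cb\rightarrow_1\bar ca$.

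Given $I=A+B$ for $n$, let $I'=\sum_{i\in I}P_i$, where $P_i=\Q+2+\Q$ if $i$ is marked and $P_i=\Q$ otherwise. Here $2$ is the order with two elements. Mark all points of $I'$, and let $A'$ and $B'$ be the sums over $A$ and $B$. Then (3) is inherited. The pairs of adjacent points of $I'$ form a $\Pi_1$-definable set, and ordered by their first entries they are a copy of $I^\bullet$. So the set of pairs belonging to $A^\bullet$ is $\emptyset$-$\Sigma_{n+1}$-definable. As $A'$ consists of the points below some such pair, (1) holds for $n+1$.

Write the points of $I'$ as $(i,x)$ with $x\in P_i$. We claim that $\bar a\rightarrow_m\bar b$ in $I$ implies
$$\big((a_j,x_j)\big)_j\rightarrow_{m+1}\big((b_j,x_j)\big)_j\qquad\text{for all }x_j\in P_{a_j}=P_{b_j}.$$
For $m=0$ the two tuples are ordered in the same way, and corresponding open intervals into which they cut $I'$ are both empty or both infinite. This gives $\rightarrow_1$. For $m>0$ and a further tuple $((c_l,y_l))_l$, choose $\bar d$ with $\bar b\bar d\rightarrow_{m-1}\bar a\bar c$. By induction, $((d_l,y_l))_l$ is a valid response. This proves the claim. Applying (2) for $I$ to the first coordinates of a given tuple from $I'$, we now obtain (2) for $I'$ and $n+1$.
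\end{proof}

For a marked order $I$ let $G(I)=\bigoplus_{i\in I}G_i$, where $G_i=\Z_{(2)}$ if $i$ is marked and $G_i=\Q$ otherwise, and let $e_i$ be the element $1$ of $G_i$. Given a field $k$ of characteristic zero and $J\subseteq I$, let $k\langle J\rangle$ be the henselization of $k(t^{G(J)})$ in $k((G(I)))$. An isomorphism $J\to J'$ of marked suborders induces an isomorphism $k\langle J\rangle\to k\langle J'\rangle$, compatibly with restriction. The field $k\langle I\rangle$ is the union of the $k\langle J\rangle$ with $J$ finite.

\begin{Lemma}\label{lower}
Let $\bar a\rightarrow_m\bar b$ in $I$, and let $\sigma\colon k\langle\bar a\rangle\to k\langle\bar b\rangle$ be the induced isomorphism. If $\phi$ is a $\Sigma_{m+1}$-formula and $\bar x$ is a tuple from $k\langle\bar a\rangle$ with $k\langle I\rangle\models\phi(\bar x)$, then $k\langle I\rangle\models\phi(\sigma\bar x)$.
\end{Lemma}

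\begin{proof}
Let $m=0$. Partition $I$ into finitely many convex pieces, each containing exactly one of the distinct entries of $\bar a$. Applying Lemma \ref{groups}(1) to each piece gives $G(\bar a)\ec G(I)$, hence $k\langle\bar a\rangle\ec k\langle I\rangle$. So the existential statement $\phi(\bar x)$ holds in $k\langle\bar a\rangle$, and $\phi(\sigma\bar x)$ holds in $k\langle\bar b\rangle$ and in $k\langle I\rangle$.

For $m>0$, write $\phi=\exists\bar y\,\psi$ with $\psi$ a $\Pi_m$-formula, and choose a witness $\bar y$ in some $k\langle\bar a\bar c\rangle$. Take $\bar d$ with $\bar b\bar d\rightarrow_{m-1}\bar a\bar c$, and extend $\sigma$ to $k\langle\bar a\bar c\rangle\to k\langle\bar b\bar d\rangle$. If $\neg\psi(\sigma\bar x,\sigma\bar y)$ were true in $k\langle I\rangle$, then so would be $\neg\psi(\bar x,\bar y)$, by induction.
\end{proof}

For the upper bound we recover $I^\bullet$, which is essentially the $2$-spine of $G(I)$ in the sense of Schmitt \cite{Schmitt}, and count the quantifiers this takes in the language of rings.

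\begin{Lemma}\label{upper}
Let $(K,u)$ be a valued field with value group $G(I)$ in which $x\in K^\times$ is a square if and only if $u(x)\in2G(I)$. Let $N$ be the set of non-squares, and for $a\in N$ let $s(a)\in I^\bullet$ be the largest $i$ such that the $i$-th coordinate of $u(a)$ is not in $2G_i$.
\begin{enumerate}
\item For $a\in N$, the formula $\pi(a)\colon\exists y\,(y^2=1+a)$ holds if and only if $u(a)>0$.
\item For $a\in N$, every element of $u(a)+2G(I)$ has leading index at least $s(a)$. If $\gamma>0$ has leading index at least $s(a)$, then this coset contains an element with leading index $s(a)$ strictly between $0$ and $\gamma$.
\item If $n\geq1$ and $X$ is $\emptyset$-$\Sigma_n$-definable in the linear order $I^\bullet$, then $s^{-1}(X)$ is $\emptyset$-$\Sigma_{n+1}$-definable in $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $u(a)\neq0$. If $u(a)>0$, then $u(1+a)=0$. If $u(a)<0$, then $u(1+a)=u(a)\notin2G(I)$.

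(2) Modulo $2G(I)$, the coordinates above $s(a)$ can be made zero, while the coordinate at $s(a)$ ranges over $1+2\Z_{(2)}$. This set is dense in $\R$ and does not contain $0$.

(3) For $a,b\in N$ we have $s(a)<s(b)$ if and only if
$$ab\in N\;\wedge\;\exists x\neq0\,\Big(\pi(ax^2)\wedge\forall y\neq0\;\neg\big(\pi(by^2)\wedge\pi(ax^2/by^2)\big)\Big).$$
Indeed, $s(a)<s(b)$ implies $ab\in N$. Given $ab\in N$, the second conjunct says by (1) that some positive element of $u(a)+2G(I)$ has no positive element of $u(b)+2G(I)$ below it, and by (2) this means $s(a)<s(b)$. Since $\Z_{(2)}/2\Z_{(2)}$ has two elements, $s(a)=s(b)$ holds if and only if $ab$ is a square, or $ab\in N$ and $s(ab)<s(a)$.

The set $N$ is $\Pi_1$-definable. So on $N$ the relations $s(a)<s(b)$ and $s(a)=s(b)$ are $\Sigma_2$-definable, and by trichotomy also $\Pi_2$-definable. Now pull back a $\Sigma_n$-definition of $X$ along the surjection $s\colon N\to I^\bullet$. The resulting matrix, including the restriction of the variables to $N$, can be written both as a $\Sigma_2$- and as a $\Pi_2$-formula. Choosing the form whose first block merges with the last block of the prefix gives a $\Sigma_{n+1}$-formula.
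\end{proof}

\begin{proof}[Proof of Theorem \ref{hierarchy}]
Let $n\geq1$. We construct the two fields for the level $n+1$. Take $I=A+B$ from Lemma \ref{orders}, and let $J=J_0+J_1$ be either $A+B$ or the reversed order $B^{\rm op}+A^{\rm op}$. In both cases $G(J_0)\cong G(J_0)\oplus G(J_0)\oplus\cdots$ by Lemma \ref{orders}(3). Proposition \ref{residue}, with $k_0=\mathbb{C}$ and $H=G(J_0)$, yields a non-henselian field $F\equiv k((G(J_0)))$. Put
$$K=F((G(J_1))).$$
The power series valuation on $K$ is $v_K$. Its composition $u$ with the valuation $u_0$ on $F$ has value group $G(J)$ and satisfies the assumption of Lemma \ref{upper}, by Proposition \ref{residue}(1) and Hensel's Lemma. An element $x\in K^\times$ lies outside $\cO_{v_K}$ if and only if $u(x)$ is negative with leading index in $J_1$. Let $\psi$ be a parameter-free $\Sigma_{n+1}$-formula defining $s^{-1}(A^\bullet)$.

Let $v$ be the coarsening of the power series valuation on $k\langle J\rangle$ with value group $G(J_1)$. Its residue field is henselian with residue field $k$ and value group $G(J_0)$, hence elementarily equivalent to $F$. So $(K,v_K)\equiv(k\langle J\rangle,v)$. That a given formula defines the valuation ring for some choice of parameters is a first-order property, so we may prove the lower bounds in $k\langle J\rangle$. Any finitely many parameters lie in some $k\langle\bar c\rangle$. By Lemmas \ref{orders}(2) and \ref{lower} we therefore have:
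\begin{itemize}
\item[$(*)$] If a subset of $k\langle J\rangle$ is $\Sigma_{n+1}$-definable with parameters and contains $t^{-e_b}$ for all $b\in B$, then it contains $t^{-e_a}$ for some $a\in A$.
\end{itemize}

(1) Let $J=A+B$. By $(*)$, the complement of $\cO_v$ is not $\Sigma_{n+1}$-definable, so $v_K$ is not $\Pi_{n+1}$-definable with parameters. On the other hand, $\cO_{v_K}$ is defined by the $\Sigma_{n+1}$-formula
$$x=0\;\vee\;\exists z\,\Big(\psi(z)\wedge\forall y\neq0\;\neg\big(\pi(zy^2)\wedge\pi(1/zx^2y^2)\big)\Big).$$
To see this, note that the universal part says that $\gamma+2u(x)>0$ for every positive $\gamma\in u(z)+2G(J)$. If $u(x)\geq0$, this holds for any $z$ satisfying $\psi$. If $u(x)<0$ has leading index $i\in A$, it holds for any $z$ with $i<s(z)\in A$, and such $z$ exists by Lemma \ref{orders}(1). If $u(x)<0$ has leading index in $B$, it fails whenever $s(z)\in A$, by Lemma \ref{upper}(2).

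(2) Let $J=B^{\rm op}+A^{\rm op}$. Now $(*)$ shows that $\cO_v$ itself, and hence $v_K$, is not $\Sigma_{n+1}$-definable with parameters. The complement of $\cO_{v_K}$ is defined by the $\Sigma_{n+1}$-formula
$$x\neq0\;\wedge\;\exists z\,\big(\psi(z)\wedge\pi(z)\wedge\pi(1/zx^2)\big).$$
Indeed, if $s(z)\in A$ and $0<u(z)<-2u(x)$, then $u(x)$ is negative with leading index at least $s(z)$, hence in $J_1=A^{\rm op}$. Conversely, if $u(x)<0$ has leading index $i\in J_1$, then by Lemma \ref{orders}(1) there is a marked $j\in J_1$ with $j<i$ in $J$, and any $z$ with $u(z)=e_j$ is a witness. So $v_K$ is $\emptyset$-$\Pi_{n+1}$-definable, and this field serves as $K'$.
\end{proof}

\end{document}
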